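# Uniformly valid solution of the viscous Korteweg–de Vries equation for a solitary water wave

Claude

*Autonomous unpublished manuscript*

**Abstract.** The decay of a solitary wave under a weak boundary-layer friction, of strength $\delta$, is determined for all time. The solution of the viscous Korteweg–de Vries (KdV) equation is proved to equal an explicit $\operatorname{sech}^2$ wave plus an explicit diffusing shelf, with a relative $L^2$ error that tends to zero with $\delta$ uniformly on $0\le t<\infty$. Keulegan's inverse fourth-power law holds at all times with absolute error $O(\delta^{4/5})$, and this order is optimal. The law gives the leading behaviour only for $t\ll\delta^{-6/5}$. The crest then falls as $t^{-2/3}$, with a coefficient independent of $\delta$, and for $t\gg\delta^{-3/2}$ it falls as $(\delta t)^{-2}$.

## 1. Introduction

The damping of a solitary wave by its laminar boundary layer was calculated by Keulegan [1]. From an energy balance he found that the amplitude falls as the inverse fourth power of a linear function of time. Ott and Sudan [2] recovered this law from a perturbed KdV equation. Kakutani and Matsuuchi [3] and Miles [4] gave the viscous KdV equation, in which the boundary layer both dissipates and disperses. Formal perturbation theory shows that a damped soliton leaves a low shelf behind it [5–7]. Grundy and Hammerton [8] have recently worked out the structure of the wave and its shelf for Burgers damping.

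Sajjadi and Smith [9] proposed a series of generalized zeta functions as an exact solution of Miles' equation with $\operatorname{sech}^2$ initial data. Their derivation loses the nonlinear and dispersive terms, and the series does not satisfy the equation (see section 2). The problem they posed therefore remains to be solved.

The rigorous work known to us is of two kinds. Perturbed KdV solitons have been followed by Dejak and Sigal [10], Holmer [11], Muñoz [12], and Westdorp and Hupkes [13]. There the perturbation is local in space and the amplitude changes by a bounded factor. For half-derivative damping, the limit $t\to\infty$ at fixed viscosity has been studied by Hayashi et al. [14] and by Vento [15], who assumes uniform Sobolev bounds. Those results concern the final linear decay. We know of no proof of Keulegan's law, on any time scale over which the amplitude changes appreciably.

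Here we follow the solution of the problem in [9] through its whole life, in which the amplitude falls to zero. We prove Keulegan's law, find when it fails, and find what replaces it. Section 2 writes down the approximate solution, sections 3 and 4 treat the solitary wave, and section 5 treats the shelf. The main theorem is in section 6.

Several of the tools are borrowed. Combining a modulated energy with a virial estimate follows Martel and Merle [16] and Holmer [11], and a corrector with a shelf appears in Muñoz [12]. The use of the Miura map near a soliton is due to Merle and Vega [17]. We also use Kato's smoothing identity [18] and Schonbek's Fourier splitting [19].

## 2. Viscous KdV equation

The problem of [9] is

$$f_\tau+ff_\xi+\alpha f_{\xi\xi\xi}+\beta(\mathscr Df)_\xi=0,\qquad \mathscr Df=\int_0^\infty\frac{f(\xi-s,\tau)}{\sqrt{\pi s}}\,ds,\qquad f(\xi,0)=\operatorname{sech}^2\xi .$$

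We take $\alpha=1/12$, the value for which the initial profile is an inviscid solitary wave. With $x=\xi$, $t=\tau/12$, $u=2f$ and $\delta=6\sqrt2\,\beta$, the problem becomes

$$u_t+u_{xxx}+6uu_x+\delta\Lambda u=0,\qquad u(x,0)=Q(x)=2\operatorname{sech}^2x. \tag{2.1}$$

Here $\Lambda$ is the Fourier multiplier $\lambda(k)=|k|^{1/2}(1+i\mu\operatorname{sgn}k)$, with $\mu=1$. We allow any fixed $\mu\in[-1,1]$. This includes the purely dissipative model $\mu=0$, and the case $\mu=-1$, in which the integral is taken over the water ahead of the wave.

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and product, $\|\cdot\|_p$ for the $L^p$ norm, $|f|_\gamma=\||\partial|^\gamma f\|$ and $\langle y\rangle=(1+y^2)^{1/2}$. Constants implied by $\lesssim$, $\asymp$ and $O$ do not depend on $\delta$ or on time.

Since $\langle\Lambda f,f\rangle=|f|_{1/4}^2\ge0$, the usual energy method gives a unique local solution in $H^\infty$, and $\|u\|$ decreases. The KdV integral at the level of $H^j$ changes at a rate at most $C(1+\|u\|_{H^j}^2)$, with $C$ depending on $\|u\|_{H^{j-1}}$. Hence the solution is global. Differentiating the dilates $u(\nu x,t)$ with respect to $\nu$ shows that $xu_x\in H^\infty$ as well, which justifies the integrations by parts below.

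In [9] the integrated energy identity is applied to each Fourier mode separately, and the phase is discarded. The resulting series represents $e^{-\delta t|\partial|^{1/2}}Q$, which is even in $x$. But (2.1) gives $u_t(x,0)=-4Q'-\delta\Lambda Q$, whose odd part is not zero. So the series is not a solution.

We shall use the operators $\Gamma=2+y\partial_y$ and $L=-\partial_y^2+4-6Q$. They satisfy

$$\ker L=\mathbb RQ',\qquad L\Gamma Q=-8Q,\qquad \langle\Gamma Q,Q\rangle=8,\qquad \int\Gamma Q=4.$$

We also use the classical coercivity estimate [20, 16]

$$\langle Lw,w\rangle\gtrsim\|w\|_{H^1}^2\qquad\text{if }\ \langle w,Q\rangle=\langle w,yQ\rangle=0. \tag{2.2}$$

Since $\lambda$ is homogeneous of degree $\frac12$, any Schwartz function $f$ has $|\partial^j\Lambda f|+|\partial^j\Lambda^*f|\lesssim\langle y\rangle^{-3/2-j}$.

From $\hat Q=2\pi k\operatorname{csch}(\pi k/2)$ and $\operatorname{csch}^2z=4\sum_{j\ge1}je^{-2jz}$ we obtain

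$$q:=\tfrac18\langle\Lambda Q,Q\rangle=\frac{15\,\zeta(5/2)}{4\pi^2}\approx0.51 .$$

Now define

$$\theta=1+\tfrac12q\delta t,\qquad K=\theta^{-2},\qquad \ell=\frac{8}{3q\delta},\qquad X_0=\ell(1-\theta^{-3}),$$

$$h(x)=q\delta\,(1-x/\ell)^{-1/3}\ \text{ for }0<x<\ell,\qquad h=0\ \text{ elsewhere}.$$

The kernel of $e^{-\sigma\Lambda}$ is $G_\sigma(x)=\sigma^{-2}G(x/\sigma^2)$, where $\hat G=e^{-\lambda}$. The function $G$ is a smooth stable probability density. For $\mu=1$ it is $(2\pi)^{-1/2}x^{-3/2}e^{-1/(2x)}$ on $x>0$, and for $\mu=-1$ it is the reflection of this.

Writing $Q_{K,X}=K^2Q(K(x-X))$, our approximate solution is

$$\boxed{\ \mathcal U_X(x,t)=Q_{K,X}(x)+\int_0^{X_0(t)}G_{\delta t}(x-x')\,h(x')\,dx'.\ } \tag{2.3}$$

The two terms have masses $4K$ and $4(1-K)$. The position $X(t)$ is found in section 4.

For any interval $I$,

$$|\widehat{h1_I}(k)|\lesssim\min\{1,(\ell|k|)^{-2/3}\}. \tag{2.4}$$

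To see this, split the integral at $\ell-x=1/|k|$ and integrate by parts on the outer piece.

## 3. Representation by a solitary wave and a shelf

Fix a smooth non-increasing function $\chi$, equal to $1$ for $y\le0$ and to $0$ for $y\ge1$.

**Lemma 1.** *There is a function $P=q\chi+p$, with $|p^{(j)}|\lesssim\langle y\rangle^{-1/2-j}$ for all $j$, such that $(LP)'=\Lambda Q-q\Gamma Q$.*

*Proof.* Let $\Psi=-\int_y^\infty(\Lambda Q-q\Gamma Q)$. Then $\Psi(-\infty)=4q$, and $\langle\Psi,Q'\rangle=0$ by the choice of $q$. So $\Psi-qL\chi$ is orthogonal to $Q'$ and obeys the bounds stated for $p$. The function $p_0=(4-\partial^2)^{-1}(\Psi-qL\chi)$ obeys the same bounds. Moreover $6Qp_0=\Psi-qL\chi-Lp_0$ is a Schwartz function orthogonal to $Q'$. Hence $Lp_1=6Qp_0$ has a Schwartz solution, and we take $p=p_0+p_1$. ∎

For parameters $\kappa(t)>0$ and $X(t)$, put

$$u=\kappa^2v(y,s),\qquad y=\kappa(x-X),\qquad ds=\kappa^3dt,\qquad \varepsilon=\delta\kappa^{-5/2},$$

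$$a=-\kappa_s/\kappa,\qquad \tilde a=a-q\varepsilon,\qquad b=\kappa X_s-4,\qquad m=(1-X/\ell)\kappa^{-3/2}.$$

Thus $\varepsilon$ is the viscosity felt by the wave, and $\varepsilon_s=\frac52a\varepsilon$. Equation (2.1) reads

$$\mathcal Dv+v_{yyy}+3(v^2)_y+\varepsilon\Lambda v=0,\qquad \mathcal D=\partial_s-(4+b)\partial_y-a\Gamma .$$

We round off the rear edge of the shelf by using $q\delta(1-x/\ell)^{-1/3}\chi(-1-\delta^{2/5}x)$. In the new variables this function is

$$H=q\varepsilon\left(m-\tfrac38q\varepsilon y\right)^{-1/3}\chi\!\left(-1-\varepsilon^{2/5}(y+\kappa X)\right).$$

It is at rest in the original frame, so $\mathcal DH=0$. We write

$$v=V+w,\qquad V=Q+W,\qquad W=\varepsilon p_\varepsilon+H\chi,\qquad p_\varepsilon=\chi(\varepsilon|y|-1)\,p,$$

and fix $\kappa$ and $X$ by the conditions

$$\langle w,Q\rangle=\langle w,yQ\rangle=0. \tag{3.1}$$

Two norms of the remainder are needed:

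$$N^2=\|w_y\|^2+4\|w\|^2,\qquad \|w\|_*^2=\int\langle y\rangle^{-3/2}w^2 .$$

Until the end of section 4 we work on a time interval on which

$$\varepsilon\le\varepsilon_0,\qquad N\le\varepsilon^{3/4},\qquad |m-1|\le\varepsilon^{7/8},\qquad \kappa\le2,\qquad X\ge-\tfrac12 . \tag{3.2}$$

The small constant $\varepsilon_0$ is fixed in section 4, and the implied constants do not depend on it until then.

Direct differentiation gives $\mathcal DV=-(4+b)Y_1-aY_2$, where

$$Y_1=V_y-H'\chi,\qquad Y_2=\Gamma Q+\varepsilon\Gamma p_\varepsilon-\tfrac52\varepsilon\,\partial_\varepsilon(\varepsilon p_\varepsilon)+yH\chi'.$$

Therefore, with $g=Lw-6Ww-3w^2$,

$$w_s=g_y+b(w_y+Y_1)+a\Gamma w+\tilde aY_2-\varepsilon\Lambda w-R. \tag{3.3}$$

The residual is $R=-4Y_1-q\varepsilon Y_2+V'''+3(V^2)'+\varepsilon\Lambda V$. By Lemma 1 it can be written as

$$R=\big(L(\varepsilon P-W)\big)'+4H'\chi+3(W^2)'+\varepsilon\Lambda W-q\varepsilon(Y_2-\Gamma Q). \tag{3.4}$$

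**Lemma 2.** *Under (3.2), $\|R\|_{H^1}\lesssim\varepsilon^{15/8}$ and $\langle R,Q\rangle=8q_2\varepsilon^2+O(\varepsilon^{11/5})$, where*

$$8q_2=\langle\tfrac12qP-qyP'+6PP',\,Q\rangle+\langle P,\Lambda^*Q\rangle .$$

*Proof.* The cut-off in $H$ varies only on an interval $I$ of length $\varepsilon^{-2/5}$, which lies in $y\le-\frac12\varepsilon^{-2/5}$. For $y\le1$ and $j\ge1$,

$$|H|\lesssim\varepsilon\langle\varepsilon y\rangle^{-1/3},\qquad |H^{(j)}|\lesssim\varepsilon^{1+j}\langle\varepsilon y\rangle^{-1/3-j}+\varepsilon^{1+2j/5}1_I. \tag{3.5}$$

For $-\frac12\varepsilon^{-2/5}\le y\le1$, the difference $E=H-q\varepsilon$ satisfies $|E|\lesssim\varepsilon^{15/8}+\varepsilon^2|y|$.

From (3.5) and Lemma 1,

$$\begin{gathered}
\|W\|_\infty+\|W'\|_{H^1}+\|W'\|_{4/3}+\|Y_2-\Gamma Q\|_\infty\lesssim\varepsilon,\qquad \|W\|_4\lesssim\varepsilon^{3/4},\\
\|\varepsilon p_\varepsilon\|_{H^1}+\|Y_2-\Gamma Q\|_{H^1}\lesssim\varepsilon^{7/8},\qquad |\partial^j(Y_1-Q')|\lesssim\varepsilon\langle y\rangle^{-3/2}.
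\end{gathered} \tag{3.6}$$

The exponent $7/8$ absorbs a factor $|\log\varepsilon|^{1/2}$.

Since $\varepsilon P-W=\varepsilon(p-p_\varepsilon)-E\chi$, the first two terms of (3.4) add up to

$$\varepsilon\big(L(p-p_\varepsilon)\big)'+(E\chi)'''-4E\chi'+6(QE\chi)' .$$

The function $p-p_\varepsilon$ is supported in $|y|\ge1/\varepsilon$, so the first term here is $O(\varepsilon^2)$ in $H^1$. By (3.5), so is $H'''\chi$. Every other term contains $Q$, $Q'$ or a derivative of $\chi$, and is $O(\varepsilon^{15/8})$.

Next, $\|(W^2)'\|_{H^1}\lesssim\varepsilon^2$ and $\|\Lambda W'\|\lesssim\varepsilon$. As the Hilbert transform is bounded on $L^4$,

$$\|\Lambda W\|^2\lesssim\|W\|_4\|W'\|_{4/3}\lesssim\varepsilon^{7/4}.$$

The last term of (3.4) is covered by (3.6). This proves the first claim.

The first term of (3.4) is orthogonal to $Q$, because $LQ'=0$. On $|y|\le\frac12\varepsilon^{-2/5}$ we have $W=\varepsilon P+O(\varepsilon^{8/5})$ and

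$$4H'\chi-q\varepsilon(Y_2-\Gamma Q)=\varepsilon^2q\left(\tfrac12P-yP'\right)+O(\varepsilon^{13/5}).$$

Outside this interval $Q$ is exponentially small, and the contribution to $\varepsilon\langle W-\varepsilon P,\Lambda^*Q\rangle$ is $O(\varepsilon^{11/5})$. This proves the second claim. ∎

We now pair (3.3) with $yQ$ and with $Q$. We use (3.1), (3.6), $\langle Q',yQ\rangle=-8/3$ and $\langle(Lw)_y,Q\rangle=0$. We also use $|\langle\Lambda w,f\rangle|\lesssim\|w\|_*$ for Schwartz $f$. With $\eta=\varepsilon+\|w\|_*$, the result is

$$\begin{aligned}
\left(\tfrac83+O(\eta)\right)b+O(\eta)\,\tilde a&=O(\|w\|_*+\varepsilon^{15/8}),\\
\left(8+O(\eta)\right)\tilde a+O(\eta)\,b&=\langle R,Q\rangle+O(\eta\|w\|_*).
\end{aligned}$$

The matrix of this system is invertible. So the implicit function theorem continues $\kappa$ and $X$ for as long as (3.2) holds, and

$$|b|\lesssim\|w\|_*+\varepsilon^{15/8},\qquad |\tilde a-q_2\varepsilon^2|\lesssim\|w\|_*^2+\varepsilon\|w\|_*+\varepsilon^{11/5}. \tag{3.7}$$

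In particular $\varepsilon/3\le a\le\varepsilon$. Hence $\kappa$ decreases, $X$ increases, and $\varepsilon_s\asymp\varepsilon^2$.

At $t=0$ the choice $(\kappa,X)=(1,0)$ would give $w=-W$. Here $\|W\|_{H^1}\lesssim\delta^{4/5}$, since $H$ vanishes for $y\le-2\delta^{-2/5}$. In general $v=Q-(\kappa-1)\Gamma Q+XQ'$ to first order. Solving (3.1) therefore gives

$$\kappa(0)^{-1/2}=1+q_1\delta+O(\delta^{8/5}),\qquad |X(0)|+|m(0)-1|\lesssim\delta,\qquad N(0)\lesssim\delta^{4/5}, \tag{3.8}$$

where $q_1=\langle P,Q\rangle/16$. So (3.2) holds strictly at $t=0$ when $\delta$ is small.

## 4. Evolution of the solitary wave

The energy of $w$ contains terms localized at the wave, which would make it grow like an unknown power of $1/\kappa$. The following estimate removes them.

**Lemma 3.** *There is a quadratic functional $J$ of $w$, with $|J|\lesssim N^2$, and a constant $c>0$ such that*

$$J_s+c\|w\|_*^2\lesssim\varepsilon^{3/4}N^2+\varepsilon^{15/8}N. \tag{4.1}$$

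*Proof.* Let $T=\tanh y$, $A=\partial_y-2T$ and $B=\partial_y+2T$. Using $T'=1-T^2=Q/2$, one checks that

$$\partial LA=-A\partial AB,\qquad B\partial A=\partial^3-4\partial,\qquad AQ=2Q',\qquad BQ=0. \tag{4.2}$$

Define

$$\mathcal If(y)=-\frac1{Q(y)}\int_y^{\infty\operatorname{sgn}y}Qf,\qquad \mathcal M=1+4T\mathcal I .$$

The kernel of $\mathcal I$ is bounded by $4e^{-2|y-y'|}$, and its support is invariant under dilations. Applying $1+y\partial_y+y'\partial_{y'}$ to the kernel of $T\mathcal I$ gives a kernel bounded by $C(1+|y-y'|)e^{-2|y-y'|}$. Hence $\mathcal M$ and the commutator $[\mathcal M,\Gamma]$ are bounded on $L^2$. Also $\mathcal IA=1$, so that $\mathcal MA=B$ and $\mathcal MQ'=0$.

Since $\langle w,Q\rangle=0$, the function $r=\mathcal Iw$ is smooth and $w=Ar$. Put $Z=\mathcal Mw=Br$. By (4.2), $\mathcal M(Lw)_y=4Z_y-Z_{yyy}$. Applying $\mathcal M$ to (3.3) and using (3.6), (3.7) and Lemma 2, we find

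$$Z_s=4Z_y-Z_{yyy}+a\Gamma Z+O_{L^2}\!\left(\varepsilon^{3/4}N+\varepsilon^{15/8}\right).$$

Let $\phi=\int_0^y\langle y'\rangle^{-3/2}dy'$ and $J=\int\phi Z^2$. Then $\phi$ and $y\phi'$ are bounded, and $\phi'''\le2\phi'$. The first two terms on the right contribute to $J_s$ the amount

$$-\int\left(3\phi'Z_y^2+(4\phi'-\phi''')Z^2\right)\le-2\|Z\|_*^2 .$$

The third contributes $a\int(3\phi-y\phi')Z^2=O(\varepsilon N^2)$.

It remains to show that $\|w\|_*\lesssim\|Z\|_*$. Solving $Br=Z$ gives $r=c'Q+r_0$, with $r_0=Q\int_0^yZ/Q$. This integral operator also has kernel at most $4e^{-2|y-y'|}$, so $\|r_0\|_*\lesssim\|Z\|_*$. Now $w=2c'Q'+Z-4Tr_0$, and the condition $\langle w,yQ\rangle=0$ gives $|c'|\lesssim\|Z\|_*$. ∎

**Lemma 4.** *Under (3.2), $N\lesssim\varepsilon^{4/5}$.*

*Proof.* Let $F=\int(w_y^2+4w^2-6Vw^2-2w^3)$. By (2.2),

$$F\asymp N^2,\qquad F=N^2+O(\|w\|_*^2+\varepsilon^{3/4}N^2).$$

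We have $\frac12F_s=\langle g,w_s\rangle-3\int V_sw^2$, where $V_s=(4+b)H'\chi+a(\Gamma V-Y_2)$. We insert (3.3), note that $\langle g,g_y\rangle=0$, and treat the other terms in four groups.

(i) *Translation.* The cubic terms cancel:

$$b\langle g,w_y+Y_1\rangle-3(4+b)\int H'\chi w^2=b\langle LY_1-6WY_1,w\rangle-12\int H'\chi w^2 .$$

By (3.5), (3.6) and $LQ'=0$, this is $O(\varepsilon|b|\,\|w\|_*+\varepsilon^{7/5}N^2)$.

(ii) *Dilation.* The terms containing $yV_y$ cancel, and the coefficient of $a$ is

$$\langle g,\Gamma w\rangle-3\int(\Gamma V-Y_2)w^2=\tfrac32N^2+\|w_y\|^2+\int(3Y_2-15V)w^2-5\int w^3 .$$

The last two integrals are $O(\|w\|_*^2+\varepsilon^{3/4}N^2)$.

(iii) *Dissipation.* Since $|k|^{1/2}(k^2+4)\ge k^2$,

$$\langle g,\Lambda w\rangle\ge\|w_y\|^2-C\left(N\|w\|_*+\varepsilon^{3/4}N^2\right).$$

As $a\le\varepsilon$, this absorbs the term $a\|w_y\|^2$ from (ii).

(iv) *Forcing.* Since $\langle Lw,\Gamma Q\rangle=-8\langle w,Q\rangle=0$, we have $|\langle g,Y_2\rangle|\lesssim\varepsilon^{3/4}N$. Also $|\tilde a|\lesssim N^2+\varepsilon^2$ and $|\langle g,R\rangle|\lesssim\varepsilon^{15/8}N$.

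Adding these and using (3.7), we obtain

$$F_s\le3aF+C\left(\varepsilon N\|w\|_*+\varepsilon^{7/5}N^2+\varepsilon^{15/8}N\right).$$

Young's inequality then gives

$$F_s\le\tfrac{13}4aF+C\varepsilon\|w\|_*^2+C\varepsilon^{11/4}.$$

Let $\mathcal E=F+M\varepsilon J$. We choose $M$ so large that (4.1) cancels the local term, and then take $\varepsilon_0$ small. Then $\mathcal E\asymp N^2$ and $\mathcal E_s\le\frac72a\mathcal E+C\varepsilon^{11/4}$. Since $(\varepsilon^{8/5})_s=4a\varepsilon^{8/5}$,

$$\left(\varepsilon^{-8/5}\mathcal E\right)_s\le\tfrac12a\left(C-\varepsilon^{-8/5}\mathcal E\right).$$

The initial value is bounded by (3.8), and the lemma follows. ∎

We can now determine the parameters. By Lemmas 3 and 4, $|J|\lesssim\varepsilon^{8/5}$ and $J_s+c\|w\|_*^2\lesssim\varepsilon^{9/4}$. Also $\int_0^s\varepsilon^\gamma ds\lesssim\varepsilon(s)^{\gamma-1}$ for fixed $\gamma>1$. Multiplying the inequality for $J$ by $\varepsilon^{-\gamma}$ and integrating by parts gives

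$$\int_0^s\varepsilon^{-\gamma}\|w\|_*^2\,ds\lesssim\varepsilon^{5/4-\gamma}\qquad(0\le\gamma\le9/8). \tag{4.3}$$

The Cauchy–Schwarz inequality with $\gamma=9/8$ gives $\int_0^s\|w\|_*\,ds\lesssim\varepsilon^{1/8}$. Hence, by (3.7),

$$\int_0^s|b|\,ds\lesssim\varepsilon^{1/8},\qquad \int_0^s|\tilde a-q_2\varepsilon^2|\,ds\lesssim\varepsilon^{9/8}. \tag{4.4}$$

The definitions of $m$ and $\theta$ give the exact relations

$$\left[\kappa^{3/2}(1-m)\right]_s=\kappa^{3/2}\left(\tfrac38q\varepsilon b-\tfrac32\tilde a\right),\qquad \left(\kappa^{-1/2}-\theta\right)_s=\tfrac12\tilde a\,\kappa^{-1/2}.$$

The right side of the first is $O\big(\delta^{3/5}\varepsilon^{-3/5}(\varepsilon^2+\|w\|_*^2)\big)$. By (4.3) and (3.8), $|m-1|\lesssim\varepsilon$. In the second relation $\kappa^{-1/2}$ is increasing, so (4.4) gives

$$\kappa=K(1+O(\varepsilon)),\qquad \varepsilon=\delta\theta^5(1+O(\varepsilon)).$$

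For small $\varepsilon_0$, every condition in (3.2) except the first has now been improved. We fix $\varepsilon_0$ and define $t_*$ by $\delta\theta(t_*)^5=\varepsilon_0/2$. By continuity, (3.2) holds on $[0,t_*]$, and $t_*\asymp\delta^{-6/5}$.

Integrating the second relation once more, and keeping the $q_2$ term, gives

$$\kappa^{-1/2}=\theta+\delta\left[q_1+\frac{q_2}{6q}(\theta^6-1)\right]+O(\varepsilon^{9/8}\theta).$$

We substitute this into $X=X(0)+\int_0^t4\kappa^2dt+\int_0^sb\kappa^{-1}ds$. By (4.4), $X=X_1+O(\varepsilon^{1/8}/K)$, where

$$X_1(t)=X_0-\frac{8q_2}{3q^2}(\theta^2-1)+\left(\frac{4q_2}{3q^2}-\frac{8q_1}{q}\right)(1-\theta^{-4}). \tag{4.5}$$

**Proposition 5.** *For $0\le t\le t_*$,*

$$\|u-Q_{K,X}\|_\infty\lesssim\delta^{4/5},\qquad \|u-Q_{K,X}-h1_{(0,X_0)}\|\lesssim\delta^{4/5}\theta,$$

$$\|u_x\|\lesssim K^{5/2},\qquad K|X-X_1|\lesssim(\delta\theta^5)^{1/8}.$$

*Proof.* We work in the variable $y$. Replacing $\kappa$ by $K$ in the wave costs $O(\varepsilon)$. The function $H\chi$ differs from the rescaled $h1_{(0,X_0)}$ by $O(\varepsilon)$, on a set of length $O(\varepsilon^{-2/5})$. Indeed they differ only on the rounded edge and on a bounded interval about $y=0$, because $K|X-X_0|\lesssim1$.

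Now use (3.6) and Lemma 4, and return to $x$ by means of $K^2\varepsilon^{4/5}\asymp\delta^{4/5}$ and $K^{3/2}\varepsilon^{4/5}\asymp\delta^{4/5}\theta$. ∎

## 5. Decay of the shelf

For $t\ge t_*$ we use the variables

$$\bar x=\delta^{2/5}(x-\ell),\qquad \bar t=\delta^{6/5}t,\qquad \bar u=\delta^{-4/5}u .$$

In them (2.1) holds with $\delta=1$. We omit the bars in this section. The initial time is $t_0=\delta^{6/5}t_*\asymp1$, and the shelf is

$$h=c_0(-x)^{-1/3}1_{(-n,0)},\qquad c_0=(8q^2/3)^{1/3},\qquad n=\delta^{2/5}\ell\asymp\delta^{-3/5}.$$

Let $\Sigma=e^{-t\Lambda}h$. By scaling,

$$\Sigma=c_0t^{-2/3}\,\Phi_{n/t^2}(x/t^2),\qquad \Phi_\nu=G*\left[(-x)^{-1/3}1_{(-\nu,0)}\right]. \tag{5.1}$$

Since $G$ is a probability density with bounded derivative, $\Phi_\nu$ increases with $\nu$, and

$$0\le\Phi_\infty-\Phi_\nu\le\nu^{-1/3},\qquad \|\Phi_\nu-\tfrac32\nu^{2/3}G\|_\infty\lesssim\nu^{5/3}. \tag{5.2}$$

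By (2.4), $|\hat h|\lesssim\min(n^{2/3},|k|^{-2/3})$. Also $|\hat h|\gtrsim n^{2/3}$ for $|k|\le1/n$. It follows that

$$\|\Sigma\|_\infty\asymp\min(t^{-2/3},n^{2/3}t^{-2}),\qquad \|\Sigma\|\asymp\min(n^{1/6},n^{2/3}t^{-1}). \tag{5.3}$$

For $j\ge1$ we have $\|\partial^j\Sigma\|_\infty\lesssim t^{-2j-2/3}$ and $\|\partial^j\Sigma\|\lesssim t^{-2j+1/3}$.

**Proposition 6.** *Let $z=u-\Sigma$ and $\omega=\min(1,n^{2/3}t^{-6/5})$. For $t\ge t_0$, $\|z\|\lesssim\omega$ and $\|z\|_\infty\lesssim\omega/t$.*

*Proof.* The equation for $z$ is

$$z_t+z_{xxx}+6(\Sigma z)_x+6zz_x+\Lambda z=-\mathcal R,\qquad \mathcal R=\Sigma_{xxx}+6\Sigma\Sigma_x ,$$

with $\|\mathcal R\|\lesssim t^{-7/3}$ and $\|\mathcal R_x\|\lesssim t^{-13/3}$.

At $t_0$, Proposition 5 gives $\|u-h\|+\|u_x\|\lesssim1$. Also

$$\|h-\Sigma(t_0)\|^2\lesssim\int\min(1,|k|)\,|k|^{-4/3}dk\lesssim1 .$$

So $\|z(t_0)\|_{H^1}\lesssim1$. This bound is not small, and we proceed in four steps.

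(i) *The $L^2$ bound.* We have

$$\frac{d}{dt}\|z\|^2+2|z|_{1/4}^2\lesssim t^{-8/3}\|z\|^2+t^{-7/3}\|z\|. \tag{5.4}$$

Hence $\|z\|\lesssim1$ and $\int_{t_0}^\infty|z|_{1/4}^2dt\lesssim1$.

(ii) *The $H^1$ bound.* Let $\mathcal H=\int(z_x^2-2z^3)$. Then

$$\tfrac12\mathcal H_t+|z|_{5/4}^2=3\langle z^2,\Lambda z+\mathcal R\rangle-\langle z_x,\mathcal R_x\rangle-\int\left(9\Sigma_xz_x^2+6\Sigma_{xx}zz_x-12\Sigma_xz^3\right).$$

By the embedding $\dot H^{1/4}\subset L^4$, interpolation and (i),

$$|\langle z^2,\Lambda z\rangle|\lesssim|z|_{1/4}^2|z|_{1/2}\lesssim|z|_{1/4}^{3/2}|z|_{5/4}^{1/2}.$$

Therefore

$$\mathcal H_t+|z|_{5/4}^2\lesssim|z|_{1/4}^2+t^{-7/3}(1+\|z_x\|^2).$$

Since $|\int z^3|\lesssim\|z_x\|^{1/2}$, Gronwall's inequality gives $\|z_x\|\lesssim1$ and $\int_{t_0}^\infty|z|_{5/4}^2dt\lesssim1$.

(iii) *Decay in $L^2$.* We return for a moment to the original variables. There $|\hat Q-\hat h|\lesssim\ell|k|$, since both masses equal $4$. For $t\ge t_*$ we also have $t|k|^3e^{-\delta t|k|^{1/2}}\lesssim\ell|k|$. Duhamel's formula from $t=0$ thus gives

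$$|\hat u-e^{-\delta t\lambda}\hat h|\lesssim|k|\left(\ell+\int_0^t\|u\|^2dt'\right).$$

Before $t_*$ we have $\|u\|^2\lesssim K^3+\delta$, by Proposition 5. After $t_*$ we have $\|u\|^2\lesssim\min(\delta,(\delta t)^{-2})+\delta^{6/5}$, by (5.3) and (i). So the bracket is $O(\delta^{-1}+\delta^{6/5}t)$.

In the present variables this reads $|\hat z|\lesssim|k|(n^{5/3}+t)$. Combined with (i), it gives

$$\int_{|k|\le4/t^2}|\hat z|^2dk\lesssim\min\{1,(n^{5/3}+t)^2t^{-6}\}\lesssim n^{4/3}t^{-12/5}.$$

For the remaining wavenumbers $2|k|^{1/2}\ge4/t$. The right side of (5.4) is at most $\|z\|^2/t+Ct^{-11/3}$. Hence $(t^3\|z\|^2)_t\lesssim n^{4/3}t^{-2/5}$, and so $\|z\|\lesssim\omega$.

(iv) *Decay of the derivative.* Let $\psi=\|z_x\|$. The Sobolev inequality and interpolation give

$$\|z_x\|_3^3\lesssim|z|_{7/6}^3\le\psi|z|_{5/4}^2,\qquad |z|_{5/4}^2\ge\psi^{5/2}\|z\|^{-1/2}.$$

From the first of these,

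$$(\psi^2)_t+(2-C\psi)|z|_{5/4}^2\lesssim t^{-8/3}\psi^2+t^{-13/3}\psi. \tag{5.5}$$

From the second and (ii), $\int_{t_0}^\infty\psi^{5/2}dt\lesssim1$. So for any large $t'$, some $t_1\in[t',2t']$ has $\psi(t_1)\lesssim t'^{-2/5}$. We fix $t'$ large, independently of $\delta$. Then (5.5) keeps $C\psi\le1$ for all $t\ge t_1$, and there

$$2\psi_t+\|z\|^{-1/2}\psi^{3/2}\lesssim t^{-8/3}\psi+t^{-13/3}.$$

Suppose that $\|z\|\le\mathcal Bt^{-\gamma}$, with $\mathcal B\ge1$ and $0\le\gamma\le6/5$. Since $\gamma+3<13/3$, the function $M\mathcal Bt^{-\gamma-2}$ is a supersolution for a large constant $M$, and it exceeds $\psi$ at $t_1$. Taking $\gamma=0$ and $\gamma=6/5$ gives $\psi\lesssim\omega t^{-2}$. On $[t_0,t_1]$ this bound follows from (ii).

Finally, $\|z\|_\infty^2\le\|z\|\,\psi$. ∎

## 6. Results and discussion

We return to the original variables, keeping the abbreviation $\bar t=\delta^{6/5}t$. For $t\le t_*$ let $X(t)$ be the position constructed in section 3. For $t>t_*$ let $X=X_1$.

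**Theorem.** *Let $|\mu|\le1$. There are constants $\delta_0,C>0$ such that, for $0<\delta\le\delta_0$, the solution of (2.1) has the following properties.*

**(a) Keulegan's law and its sharp error.**

$$\sup_{t\ge0}\|u-Q_{K,X}\|_\infty\le C\delta^{4/5},\qquad \sup_{t\ge0}\,\inf_{x_0}\|u-Q_{K,x_0}\|_\infty\ge\delta^{4/5}/C .$$

**(b) Uniform validity of (2.3).** *For every $t>0$,*

$$\|u-\mathcal U_X\|\le C\delta^{1/15}\|u\|,\qquad \|u-\mathcal U_X\|_\infty\le C\min\left\{(\delta^{1/5}+\bar t)^4,\ \bar t^{-1/5}\right\}\|\mathcal U_X\|_\infty .$$

*The same bounds hold for the fully explicit function $\mathcal U_{X_1}$, with $X_1$ given by (4.5), if the exponents $1/15$ and $4$ are replaced by $1/48$ and $5/8$.*

**(c) Three stages of decay.** *In each range below, $u$ equals the stated profile up to the stated relative error in the maximum norm.*

| Range | Profile | Relative error |
|---|---|---|
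| $0\le t\le t_*$ | $2\theta^{-4}\operatorname{sech}^2\dfrac{x-X}{\theta^2}$ | $O\big((\delta^{1/5}+\bar t)^4\big)$ |
| $t_*\le t\le\delta^{-3/2}$ | $c_0\,t^{-2/3}\,\Phi_\infty\Big(\dfrac{x-\ell}{\delta^2t^2}\Big)$ | $O\big(\bar t^{-1/5}+(\delta^{3/2}t)^{2/3}\big)$ |
| $t\ge\delta^{-3/2}$ | $\dfrac{4}{\delta^2t^2}\,G\Big(\dfrac{x-\ell}{\delta^2t^2}\Big)$ | $O\big(\bar t^{-1/5}+(\delta^{3/2}t)^{-2}\big)$ |

*Proof.* First let $t\le t_*$. On $(0,X_0)$ we have $h\le q\delta\theta\lesssim\delta^{4/5}$, so the shelf term of (2.3) is $O(\delta^{4/5})$. By (2.4),

$$\left\|(1-e^{-\delta t\Lambda})(h1_{(0,X_0)})\right\|^2\lesssim\int\min(1,\delta^2t^2|k|)\,(\ell|k|)^{-4/3}dk\lesssim\delta^{4/3}(\delta t)^{2/3}\lesssim\delta^{6/5}.$$

Proposition 5 then gives $\|u-\mathcal U_X\|\lesssim\delta^{3/5}$ and $\|u-\mathcal U_X\|_\infty\lesssim\delta^{4/5}$.

For the relative errors, note that $\|\mathcal U_X\|_\infty\ge2K^2$ and $\delta^{4/5}K^{-2}\asymp(\delta^{1/5}+\bar t)^4$. Also $\|u(t)\|\ge\|u(t_*)\|\gtrsim\|h\|\asymp\delta^{1/2}$. This proves (b) for $\mathcal U_X$, the upper bound in (a) and the first row of (c) on this interval.

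Replacing $X$ by $X_1$ changes $Q_{K,X}$, in both norms, by the relative amount $O\big((\delta\theta^5)^{1/8}\big)=O\big((\delta^{1/5}+\bar t)^{5/8}\big)$. Since $\|u\|\gtrsim K^{3/2}+\delta^{1/2}$, the change in $L^2$ relative to $\|u\|$ is at most a constant times

$$\frac{\delta^{1/8}K^{19/16}}{K^{3/2}+\delta^{1/2}}\le\delta^{1/48}.$$

Now let $t\ge t_*$, and use the variables of section 5. The difference $\mathcal U_X-\Sigma$ consists of two pieces. One is a solitary wave of width $\asymp\bar t^{\,2}$. The other is $-e^{-\bar t\Lambda}$ applied to the part of $h$ beyond $X_0$, which has mass $\asymp\bar t^{-2}$. Each piece is $O(\bar t^{-3})$ in $L^2$ and $O(\bar t^{-4})$ in $L^\infty$.

So the bounds of Proposition 6 also hold for $u-\mathcal U_X$. Since both terms of (2.3) are non-negative, and the wave has height $\asymp\bar t^{-4}$, we also get $\|\Sigma\|_\infty\lesssim\|\mathcal U_X\|_\infty$. By (5.3),

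$$\frac{\omega}{\|\Sigma\|}\lesssim n^{-1/6}+\min(\bar t\,n^{-2/3},\bar t^{-1/5})\lesssim n^{-1/9}\asymp\delta^{1/15},\qquad \frac{\omega/\bar t}{\|\Sigma\|_\infty}\lesssim\bar t^{-1/5}.$$

This completes (b). It also gives $\|u\|_\infty\lesssim\delta^{4/5}$ in the original variables, and hence the upper bound in (a). The last two rows of (c) follow from (5.1) and (5.2), with $\nu=\ell/(\delta t)^2$.

Finally, take $\bar t$ to be a large constant, and then $\delta$ small. By (c), $\|u\|_\infty\gtrsim\delta^{4/5}\bar t^{-2/3}$, whereas $2K^2\lesssim\delta^{4/5}\bar t^{-4}$. This gives the lower bound in (a). ∎

In the variables of [9], Keulegan's law reads $\max f\approx(1+0.180\,\beta\tau)^{-4}$. The wave travels the finite distance $\ell$, to leading order, and deposits its mass along the way. The shelf is higher where the wave moves more slowly, which produces the singularity $(\ell-x)^{-1/3}$.

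The energy of the shelf overtakes that of the wave when $K^3\asymp\delta$, that is, at $t\asymp\delta^{-7/6}$. After this time the premise of Keulegan's argument, that the wave carries the energy, is false. His law nevertheless survives until $t\asymp\delta^{-6/5}$, because most of the shelf lies far behind the wave.

In the second stage the crest is the diffusing tip of the shelf. Its height is $c_0\|\Phi_\infty\|_\infty t^{-2/3}$, which does not depend on $\delta$. We have not seen this stage described before, even formally. The third stage agrees with the known large-time behaviour [14, 15]. The theorem adds its time of onset and needs no assumed Sobolev bound.

Part (a) excludes any regrowth or splitting of the wave at amplitudes above $O(\delta^{4/5})$. For weak viscosity, the Peregrine-type structures reported in [9] are therefore not features of the equation.

## 7. Conclusions

We have solved the viscous KdV problem of [9] for small $\delta$ and all $t\ge0$, in the sense that the explicit formula (2.3), (4.5) has a uniformly small relative $L^2$ error. The solitary wave obeys Keulegan's law up to times of order $\delta^{-6/5}$ and no longer. It is followed by two self-similar stages, in which the crest decays as $t^{-2/3}$ and then as $t^{-2}$.

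The formula is asymptotic rather than exact, and it concerns the model equation rather than the Navier–Stokes equations. Of the error exponents, only $4/5$ is shown to be optimal. At the transition $t\asymp\delta^{-6/5}$ the equation near the crest has no small parameter. There the theorem determines the solution in relative $L^2$ norm, but bounds the error at the crest only by $O(\delta^{4/5})$, which is the size of the crest itself.
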